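\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\C{\mathbb C}
\def\O{\mathcal O}
\def\so{\mathfrak{so}}
\def\sl{\mathfrak{sl}}
\def\e{\mathbf e}

\begin{document}

\title{Selberg integrals and Thomae's formula for non-abelian theta constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Thomae's formula at arbitrary level for hyperelliptic curves of arbitrary genus, both for Riemann's theta constants and for the non-abelian theta constants of rank two. The difference product of the classical formula is replaced by a Selberg type integral for $\so(k)$, where $k$ is the level. The proof identifies the heat equation and the Hitchin connection with the Knizhnik--Zamolodchikov equation for spinors placed at the branch points. For even $k$, we give the domain of integration and the absolute constant for $2^g$ distinguished theta constants.
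\end{abstract}
\maketitle

\section{Introduction}

Consider the hyperelliptic curve $C:y^2=\prod_{i=1}^{2g+2}(x-\lambda_i)$ with normalized period matrix $\tau$. Thomae's formula \cite{T} can be written as
\begin{equation}\label{old}
\vartheta(\tau)[0,0]=D^{1/2}\,\Phi^{1/2},\qquad
\Phi=\prod_{i<j}(\lambda_j-\lambda_i)^{(-1)^{i+j}/4},
\end{equation}
where $D$ is the determinant of periods normalized as in (\ref{D}).

Bershadsky--Radul \cite{BR} and Nakayashiki \cite{N} extended (\ref{old}) to cyclic coverings, and Kopeliovich--Zemel \cite{KZ} to abelian coverings. The absolute constant was found through degenerations by Fay \cite{F} for double coverings and by Matsumoto--Terasoma \cite{MT} for triple coverings. These works change the curve, but always treat Riemann's theta function at characteristics fixed by the covering group. For ratios of more general theta constants there are determinantal formulae \cite{SB}.

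Here we keep the curve and change the theta function. The non-abelian theta functions of level $k$ are the sections of the $k$-th power of the determinant bundle on the moduli space of $SL_2$-bundles which are horizontal for the Hitchin connection. Their values at the trivial bundle are the non-abelian theta constants, that is, the genus $g$ characters of the $SU(2)$ WZW model. For $k=2l$, we prove that they are exactly the linear combinations of the functions
\begin{equation}\label{new1}
D^{\frac{3k}{2(k+2)}}\int_Z\Phi(t,\lambda)^{\frac{k+1}{k+2}}\,dt .
\end{equation}
Here $\Phi$ is a difference product in the branch points and auxiliary variables $t$, whose exponents are inner products of roots and spin weights of $\so(k)$, and $Z$ is a twisted cycle. Another power of the same $\Phi$ gives Riemann's theta constants with arbitrary rational characteristics. For example, for every $l\geq1$ we have
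\begin{equation}\label{new2}
\vartheta(l\tau)[0,0]=
\Big(\Gamma(\tfrac1{2l})^{\frac{l(l-1)}2}\prod_{j=1}^{l-1}\frac{\Gamma(j/2l)}{\Gamma(j/l)}\Big)^{-g-1}
D^{1/2}\int_{Z_0}|\Phi(t,\lambda)|^{1-\frac1{2l}}\,dt
\end{equation}
with an explicit polytope $Z_0$. The case $l=1$ is (\ref{old}). Theorem \ref{main} contains these formulae, the absolute constant in the non-abelian analogue of (\ref{new2}), and a formula for odd $k$, where we do not evaluate a constant.

The closest earlier work is that of van Geemen--de Jong \cite{GJ}. They wrote down a connection based on $\so(2g+2)$, proved that it is Hitchin's for $g=2$, and left open its relation to the Knizhnik--Zamolodchikov (KZ) equation. Theorem \ref{kz} gives this relation and the identification with Hitchin's connection in every genus. Other integrals are known for the scalar product of non-abelian theta functions \cite{G}, and have been conjectured for the characters in genus one; see \cite{MPS}.

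We borrow several ideas. The spinor model of the moduli space is due to Desale--Ramanan \cite{DR}. The Howe duality for spinors has been applied to braid groups and to the KZ equation in \cite{RW}, \cite{BM}. Theorem \ref{duality} is a geometric form of an orthogonal level-rank duality expected in physics \cite{CHS}, and the resolution in its proof is also applied to hyperelliptic Kummer varieties in \cite{P}. Lemmas \ref{leibniz} and \ref{levelone} are modelled on the coset construction \cite{GKO}, and the computation of the constant follows the strategy of \cite{F}, \cite{MT}.

Section 2 collects the known results that we use. In Section 3 we compare theta functions with conformal blocks for $\so(k)$, and in Section 4 we compare their differential equations. Section 5 treats the integrals and their degenerations. The main theorem is stated and proved in Section 6, and Section 7 gives an example.

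\section{Results of Thomae, Schechtman--Varchenko and Belkale}

\subsection{Thomae's formula}
Let $g\ge2$, $m=2g+2$ and $F(x)=\prod_{i=1}^m(x-\lambda_i)$. Let $C$ be the curve $y^2=F(x)$, with involution $\iota$, Jacobian $J$ and ramification points $p_i=(\lambda_i,0)$. We work on the universal covering of the space of configurations $\lambda$. Multivalued objects are specified for real $\lambda_1<\dots<\lambda_m$ and continued analytically.

For $1\le j\le g$, let $A_j$ be the cycle over $[\lambda_{2j-1},\lambda_{2j}]$, and let $B_j$ be the sum of the cycles over $[\lambda_{2i},\lambda_{2i+1}]$, $j\le i\le g$. We orient them to get a symplectic basis. Let $\tau$ be the matrix of $B$-periods of the $A$-normalized differentials, and put
\begin{equation}\label{D}
D=(2\pi)^{-g}\Big|\det\Big(\int_{A_j}\frac{x^{i-1}dx}y\Big)_{1\le i,j\le g}\Big|\prod_{i<j}(\lambda_j-\lambda_i)^{1/4}.
\end{equation}
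With $\e(x)=\exp(2\pi\sqrt{-1}x)$, we write
$$
\vartheta(\tau)[\alpha,\beta](z)=\sum_{r\in\mathbb Z^g}\e\big(\tfrac12(r+\alpha)\tau\,{}^t(r+\alpha)+(r+\alpha)\,{}^t(z+\beta)\big),
$$
and omit $z$ when it is $0$.

Sign vectors in $\{\pm1\}^m$ are multiplied coordinatewise. If $\prod\delta_i=1$, let $\eta_\delta$ be the characteristic of the point $\sum_{\delta_i=-1}(p_i-p_m)$ of $J[2]$. If $\delta_i=-1$ just for $i=2j-1,2j$, where $j\le g$, then $\eta_\delta=[0,e_j/2]$. We call $s$ \emph{balanced} if $\sum s_i=0$, and then put
$$
\eta(s)=\eta_{ss^0},\qquad s^0=(1,-1,\dots,1,-1),\qquad
\Delta_s=\prod_{i<j}(\lambda_j-\lambda_i)^{s_is_j/4}.
$$

\begin{theorem}[Thomae; see {\cite[Ch.~IIIa]{Mu}}]\label{thomae}
For a half-integral characteristic $\eta$, we have $\vartheta(\tau)[\eta]\neq0$ if and only if $\eta=\eta(s)$ with $s$ balanced. In this case $\vartheta(\tau)[\eta]^2$ is $D\Delta_s$ times a root of unity.
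\end{theorem}

\subsection{Theta functions of level $k$}
We treat two cases together and label them by $n=2$ and $n=4$. We put
$$
\kappa=k+n-2,\qquad c=k(n-1)/\kappa .
$$

For $n=2$, let $M_2=J$ and $L=\O(2\Theta)$. A basis of $H^0(L)$ is given by $\Theta_a=\vartheta(2\tau)[a/2,0](2z)$, $a\in(\mathbb Z/2)^g$. The bundle with fibre $H^0(L^k)$ has the connection
$$
\nabla=d-\frac1{8\pi\sqrt{-1}\,k}\sum_{i,j}d\tau_{ij}\,\frac{\partial^2}{\partial z_i\partial z_j}.
$$
Its horizontal sections are the series
\begin{equation}\label{series}
\sum_{r\in\mathbb Z^g}c_r\,\e(r\tau\,{}^tr/4k+r\,{}^tz)
\end{equation}
with constants $c_r$ depending on $r$ modulo $2k$. If $d$ is an even integer and $d\alpha,d\beta\in\mathbb Z^g$, then $\vartheta(\tau)[\alpha,\beta](d\cdot z)$ is such a series, with the even level $k=d^2/2$.

For $n=4$, let $M_4$ be the moduli space of semistable bundles of rank two with trivial determinant, and let $L$ be the ample generator of its Picard group. We use the following facts \cite{B1}, \cite{B2}.
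\begin{enumerate}
\item[(a)] The map $\xi\mapsto\xi\oplus\xi^{-1}$ pulls $L$ back to $\O(2\Theta)$ and identifies $H^0(M_4,L)$ with $H^0(J,2\Theta)$. Thus $\Theta_a$ is defined on $M_4$.
\item[(b)] The morphism given by $|L|$ maps $M_4/\iota$ birationally onto its image.
\item[(c)] $H^0(M_4,L^2)$ is a sum of distinct characters of $J[2]$.
\end{enumerate}
Here the action of $J[2]$ is lifted to $L$ by the finite group $\mathcal G$ generated by $\Theta_a\mapsto(-1)^{a\cdot b}\Theta_a$ and $\Theta_a\mapsto\Theta_{a+b}$. For $M_2$, (b) and (c) are classical, the eigenvectors being the $\vartheta(\tau)[\eta](2z)$.

Let $\mathcal V_k$ be the integrable vacuum module of $\widehat{\sl}_2$ of level $k$, with vacuum vector $v_0$, and let $p\in C$. By \cite{BL}, $H^0(M_4,L^k)$ is the space of linear forms $\varphi$ on $\mathcal V_k$ invariant under $\sl_2\otimes\O(C-p)$. The value at the trivial bundle is $\varphi(0)=\varphi(v_0)$, and products are obtained by restriction along $\mathcal V_{k+k'}\subset\mathcal V_k\otimes\mathcal V_{k'}$. The connection of \cite{TUY} is
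$$
(\nabla_\xi\varphi)(v)=\xi(\varphi(v))-\varphi(T_k[\xi]v).
$$
Here $T_k[\xi]$ is the Sugawara operator of a Laurent vector field representing the tangent vector $\xi$, plus a scalar $c\,\varpi(\xi)$, where $\varpi$ is a $1$-form independent of $k$. Auxiliary choices only change $\varpi$. Projectively, $\nabla$ is Hitchin's connection \cite{L}; for $g=2$ we take $\nabla$ as its definition.

The connection commutes projectively with $\iota$, by naturality. It also commutes projectively with $\mathcal G$. Indeed, an element of $\mathcal G$ comes from $PGL_2(\O(C-p))$, so it changes $\xi+T_k[\xi]$ by an element of $\sl_2\otimes\O(C-p)$ and a scalar. The scalar errors are additive on a finite group, so they vanish. By Schur's lemma there is a unique $\varpi$ for which $\nabla\Theta_a=0$ for all $a$. We always use this normalization.

\begin{definition}
Let $H_k$ be the bundle with fibre $H^0(M_n,L^k)^\iota$, where $\iota$ is lifted so as to fix all $\Theta_a$. A theta constant of level $k$ is a function $\varphi(0)$, where $\varphi$ is a horizontal section of $H_k$.
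\end{definition}
Anti-invariant sections vanish at the origin, so no theta constant is lost by taking invariants.

\subsection{Integral solutions of the KZ equation}
Let $\mathfrak g$ be a simple Lie algebra with an invariant form. Let $V=\bigotimes_iV(\mu_i)$ be a product of irreducible modules with highest weight vectors $v_i$. Let $\Omega_{ij}$ be the Casimir tensor acting on the factors $i,j$, and put $\Omega=\sum_{i<j}\Omega_{ij}\,d\log(\lambda_j-\lambda_i)$.

Suppose that $\sum\mu_i$ is a sum $\sum_p\alpha(p)$ of simple roots. Let $f_p$ be the lowering operator of $\alpha(p)$, and let $t_p$ be a variable, said to have color $\alpha(p)$. Put
\begin{align}
\Phi&=\prod_{i<j}(\lambda_j-\lambda_i)^{(\mu_i,\mu_j)}\prod_{p,i}(t_p-\lambda_i)^{-(\alpha(p),\mu_i)}\prod_{p<q}(t_p-t_q)^{(\alpha(p),\alpha(q))},\label{master}\\
\omega&=\sum\bigotimes_i\frac{f_{p_1}\cdots f_{p_r}v_i}{(t_{p_1}-t_{p_2})\cdots(t_{p_r}-\lambda_i)}.\notag
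\end{align}
The sum runs over all distributions of the indices $p$ into ordered lists $(p_1,\dots,p_r)$, one list for each $i$. The residues of $\omega$ involve $f_pv_i$ and $[f_p,f_q]$. Hence $\omega$ has poles only where $\Phi$ has a negative exponent.

A \emph{conformal block of level $\ell$} is a $\mathfrak g$-invariant linear form $v$ on $V$ with $v\circ(\sum_i\lambda_ie^{(i)})^{\ell+1}=0$, where $e$ is a long root vector. This agrees with the definition by integrable modules \cite{B3}.

\begin{theorem}\label{sv}
\begin{enumerate}
\item {\rm(\cite[\S7]{SV})} The form $\omega\,dt$ is the relative part of a $V$-valued form $\tilde\omega$ in $(t,\lambda)$ with the same poles. It is a linear combination of products of the forms $d\log(t_p-t_q)$ and $d\log(t_p-\lambda_i)$, and $d\log\Phi\wedge\tilde\omega=\Omega\wedge\tilde\omega$. Hence for a horizontal family $Z$ of twisted cycles, $f=\int_Z\Phi^{-1/\kappa}\omega\,dt$ satisfies
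\begin{equation}\label{KZ}
df+\kappa^{-1}\Omega f=0.
\end{equation}
\item {\rm(\cite{R}, \cite{Be})} Let $v\ne0$ be a conformal block of level $\ell$, all $\mu_i$ being of level at most $\ell$. Then $v(\omega)$ is the correlation function of the currents $f_p(t_p)$. Suppose that long roots have square length $2$ and that $\kappa$ is $\ell$ plus the dual Coxeter number. Then $\Phi^{-1/\kappa}v(\omega)dt$ is a non-zero holomorphic form on a smooth compactification of the finite covering on which it is single valued. In particular, it has a non-zero period.
\end{enumerate}
\end{theorem}
By taking products, the theorem also holds for $\so(4)=\sl_2\oplus\sl_2$.

\section{Spinors and the pencil of quadrics}

\subsection{Conformal blocks attached to isotropic subspaces}
Give $\C^m$ the quadratic form $\sum x_i^2$, and put $q_\lambda=\sum\lambda_ix_i^2$. Let $S=S^+\oplus S^-$ be the spin module, with Clifford generators $\gamma_i$, $\gamma_i^2=1$. Let $Y$ be one of the two families of maximal isotropic subspaces $W\subset\C^m$. We have $H^0(Y,\O(1))=S^+$ and $\O(2)=\det W^*$. The \emph{pure spinor} $w$ of $W$ is the linear form on $S$, unique up to a scalar, with $w\circ\gamma(x)=0$ for all $x\in W$. It vanishes on $S^-$. Define
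$$
X_n=\{W\in Y\mid\operatorname{rank}(q_\lambda|_W)\le n\}.
$$

On the graded tensor power $S^{\otimes k}$ we have anticommuting operators $\gamma_i^r$, $1\le r\le k$. For each $i$, the operators $\frac12\gamma_i^r\gamma_i^{r'}$ with $r<r'$ span a copy of $\so(k)$, and these $m$ copies commute. For the invariant form $\frac12\operatorname{tr}(XX')$ on $\so(k)$, we get
\begin{equation}\label{omega}
\Omega_{ij}=\frac14\sum_{r<r'}(\gamma_i^r\gamma_j^r)(\gamma_i^{r'}\gamma_j^{r'}).
\end{equation}

The space $S\otimes S$ has a basis $x_s$, $s\in\{\pm1\}^m$, where $x_s$ has weight $s/2$ for $\so(2)^m$. For $\so(2l)$ we use the simple roots and spin weights
$$
\alpha_r=e_r-e_{r+1}\ \ (r<l),\qquad \alpha_l=e_{l-1}+e_l,\qquad\mu_\pm=(\tfrac12,\dots,\tfrac12,\pm\tfrac12).
$$
There are no roots when $l=1$. We have $S^{\otimes2l}=\bigoplus_\sigma V_\sigma$, where $V_\sigma\simeq\bigotimes_iV(\mu_{\sigma_i})$ is spanned by the $x_{s^1}\otimes\dots\otimes x_{s^l}$ with $s^1\cdots s^l=\sigma$.

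For $k=3$, by level $n$ we shall mean level $2n$ for $\sl_2$. With this convention and our invariant form, the parameter in Theorem \ref{sv}(2) is $\kappa=k+n-2$ for all $k\geq3$.

\begin{lemma}\label{block}
The form $w^{\otimes k}$ is $\so(k)$-invariant. If $W\in X_n$ and $k\ge3$, it is a conformal block of level $n$.
\end{lemma}
\begin{proof}
Let $(x_a)$ be a basis of $W$ and $(u_a)$ the dual basis of an isotropic complement. For $r\neq r'$, the operator
$$
\sum_i\gamma_i^r\gamma_i^{r'}=\sum_a\big(\gamma^r(x_a)\gamma^{r'}(u_a)-\gamma^{r'}(x_a)\gamma^r(u_a)\big)
$$
is killed by $w^{\otimes k}$. This is the invariance.

For $k\geq4$, a long root vector acts as $e^{(i)}=\psi_i\psi_i'$. Here $\psi=\sum b_r\gamma^r$ and $\psi'=\sum b'_r\gamma^r$, where $b,b'$ span an isotropic plane in $\C^k$. All the operators $\psi(x)$ and $\psi'(x')$ anticommute. Modulo terms containing a vector of $W$, we have $\sum\lambda_ie^{(i)}\equiv\sum q_\lambda(x_a,x_{a'})\psi(u_a)\psi'(u_{a'})$. Therefore
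\begin{equation}\label{minors}
w^{\otimes k}\circ\Big(\sum\lambda_ie^{(i)}\Big)^{n+1}
=\pm(n+1)!\sum_{\#I=\#I'=n+1}\det(q_\lambda|_W)_{I,I'}\;w^{\otimes k}\circ\psi(u_I)\psi'(u_{I'}),
\end{equation}
where $\psi(u_I)=\prod_{a\in I}\psi(u_a)$. The forms on the right are linearly independent, and their coefficients vanish on $X_n$. Finally, a root vector of $\so(3)$ is a sum of two commuting root vectors of $\so(4)$. This gives the case $k=3$.
\end{proof}

\subsection{Sections on the determinantal loci}

\begin{theorem}\label{duality}
Let $n\ge2$.
\begin{enumerate}
\item The scheme $X_n$ is normal. It has pure codimension $\binom{g+2-n}2$ in $Y$ if $n\le g$, and equals $Y$ otherwise.
\item The map $(S^+)^{\otimes k}\to H^0(X_n,\O(k))$ is bijective for $k=1$ and surjective for $k\ge3$.
\item For $k\geq4$, it identifies $H^0(X_n,\O(k))^*$ with the space of conformal blocks of $\so(k)$ of level $n$ supported on $(S^+)^{\otimes k}$.
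\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $K$ be the kernel of $q_\lambda|_W$, and put $\Lambda=\operatorname{diag}(\lambda_i)$. Then $\Lambda K\subset W^\perp=W$. The derivative of $q_\lambda|_W$ normal to its rank stratum is a map $T_WY=\bigwedge^2W^*\to\operatorname{Sym}^2K^*$. Up to a scalar, its transpose sends a symmetric $m\times m$ matrix $R$ with image in $K$ to $R\Lambda-\Lambda R$. If this is zero, $R$ is diagonal. Its image is then spanned by coordinate vectors and is isotropic, so $R=0$. Thus $q_\lambda|_W$ is transversal to all rank strata, and (1) follows from the case of the generic symmetric matrix.

(2) By transversality, the J\'ozefiak--Pragacz--Weyman complex \cite[Theorem 6.3.1]{W} resolves $\O_{X_n}$. Its summands are indexed by the subsets $A\subset\{0,\dots,g+1-n\}$ of even cardinality. The summand for $A$ lies in homological degree $i=\sum_{a\in A}a$. It is the Schur functor $S_\nu W$, where $\nu$ has Frobenius arms $a$ and legs $a+n-1$ $(a\in A)$.

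We apply Bott's theorem to $S_\nu W(k)$. After adding $(g,\dots,1,0)$, its weight has the entries
$$
\tfrac k2-1-a\quad(a\in A),\qquad \tfrac k2+b\quad(0\le b\le g,\ b-n+1\notin A).
$$
The cohomology vanishes if two entries have sum zero. Otherwise it lies in a single degree $q$, the number of pairs of entries with negative sum. Suppose that $A\ne\emptyset$ and the cohomology is not zero. Then
\begin{equation}\label{regular}
a+a'\neq k-2\ \text{ for distinct }a,a'\in A,\qquad a-\kappa\in A\ \text{ if }a\in A,\ a\ge k-1 .
\end{equation}
For $k=1$ the smallest element of $A$ violates this. That proves the case $k=1$.

Let $k\geq3$. Counting pairs, we find
$$
q=\#\{a'<a\mid a+a'>k-2\}+\sum_a\max(a-k+1,0)-\#\{a'<a\mid a-a'>\kappa\},
$$
where $a,a'\in A$. Hence $i-q=\sum_{a\in A}d_a$ with
$$
d_a=\min(a,k-1)-\#\{a'\in A\mid a-\kappa\le a'<a,\ a+a'>k-2\}.
$$
Clearly $d_0=0$. If $1\le a\le k-2$, the counted $a'$ lie in $[1,a-1]$, so $d_a\geq1$. Let $a\ge k-1$. The counted $a'$ are distinct modulo $\kappa$. By (\ref{regular}), each is congruent to an element of $A\cap[0,k-2]$, and this set does not contain both $0$ and $k-2$. So again $d_a\ge1$. As $\#A\geq2$, we get $i-q\ge1$. The hypercohomology spectral sequence now shows that $H^0(Y,\O(k))\to H^0(X_n,\O(k))$ is surjective. This proves (2), since $H^0(Y,\O(k))$ is a quotient of $(S^+)^{\otimes k}$.

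(3) If $i-q=1$, then $A=\{0,a\}$. Either $a\le k-2$ and $d_a=a$, or $a=\kappa$ and $d_a=k-2$. For $k\ge4$ only $A=\{0,1\}$ remains. So the kernel of the restriction from $Y$ is the image of $H^0(Y,S_\nu W(k))$ with $\nu=(2^{n+1})$. This is an irreducible $Spin(m)$-module, or zero if $n>g$.

The space $S_\nu W$ is spanned by the minors of size $n+1$ of a variable quadratic form on $W$. Thus (\ref{minors}), with $q_\lambda$ replaced by a variable form, defines an equivariant map $S^{\otimes k}\to H^0(Y,S_\nu W(k))$. For $n\le g$ it is non-zero, hence onto. It follows that $H^0(X_n,\O(k))^*$ is the subspace of $H^0(Y,\O(k))^*$ killed by $(\sum\lambda_ie^{(i)})^{n+1}$.

It remains to see that $H^0(Y,\O(k))^*$ is the space of all $\so(k)$-invariant forms supported on $(S^+)^{\otimes k}$. For $k=2$, the invariants in $(S\otimes S)^*\simeq\bigwedge\C^m$ form $\bigwedge^{g+1}\C^m$, the sum of the Cartan squares of the two half-spin modules. The general case follows by applying this to each pair of factors, because the ideal of $Y$ is generated by quadrics.
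\end{proof}

\subsection{The moduli spaces as determinantal loci}
The next statement is essentially that of \cite{DR}. We include a proof, since we need the position of the origin and the dependence on $\lambda$. Put
$$
W_0=\big\{\big(P(\lambda_i)/\sqrt{F'(\lambda_i)}\big)_i\bigm| P\in\C[x],\ \deg P\le g\big\}.
$$

\begin{proposition}\label{model}
The space $W_0$ is maximal isotropic and $q_\lambda|_{W_0}$ has rank one. Let $Y$ be its family. For $n=2,4$ there is an isomorphism $M_n/\iota\simeq X_n$, which sends the origin to $W_0$ and pulls $\O(1)$ back to $L$. The point $\eta_\delta$ acts on $X_n$ by $\operatorname{diag}(\delta)$. Up to a common factor, the $\Theta_a$ correspond to a basis of $S^+$ independent of $\lambda$.
\end{proposition}
\begin{proof}
Let $N=x^*\O(1)$. For $E\in M_4$, the bundle $G=E\otimes\iota^*E$ is semistable of degree $0$. It has a quadratic form, the determinant, and $\iota$ acts on it by exchanging the factors. The anti-invariant part of $G_{p_i}$ is $\bigwedge^2E_{p_i}=\C$. Let $W_E$ be the anti-invariant part of $H^0(G\otimes N^g)$.

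Since $H^0(G\otimes N^{-1})=0$, we have $H^1(G\otimes N^g)=0$, and the map $u\mapsto(u(p_i)/\sqrt{F'(\lambda_i)})_i$ embeds $W_E$ in $\C^m$. The space $H^0(G\otimes N^g)$ has dimension $4g+4$, and the trace of $\iota$ on it is $2g+2$ by the Lefschetz formula. So $\dim W_E=g+1$.

For $u\in W_E$, the determinant of $u$ is a polynomial $R$ of degree at most $2g$ with $R(\lambda_i)=u(p_i)^2$. By the residue theorem, $\sum R(\lambda_i)/F'(\lambda_i)=0$, and $\sum\lambda_iR(\lambda_i)/F'(\lambda_i)$ is the coefficient of $x^{2g}$ in $R$. Thus $W_E$ is isotropic, and $q_\lambda|_{W_E}$ factors through a fibre of $G$ over $\infty$. The construction works in families and gives a morphism $M_4/\iota\to X_4$. The trivial bundle goes to $W_0$, on which $q_\lambda$ is the square of the coefficient of $x^g$ in $P$.

For $E=\xi\oplus\xi^{-1}$, the space $W_E\simeq H^0(\xi^2\otimes N^g)$ comes from a summand of $G$ of rank two. So $J$ maps to $X_2$, and $\det W_E^*$ has class $4\Theta$ on $J$. By (a), $\O(1)$ pulls back to $L$.

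The line bundle $\eta_\delta$ has a linearization for $\iota$ which acts by $\delta_i$ at $p_i$. Hence $W_{E\otimes\eta_\delta}=\operatorname{diag}(\delta)W_E$. The lifts $\prod_{\delta_i=-1}\gamma_i$ act irreducibly on $S^+$, so the pull-back $S^+\to H^0(L)$ is injective, and it is bijective by dimension. It carries a fixed finite irreducible projective group to another one. Up to scalars there are only finitely many such maps, so it is independent of $\lambda$ up to a scalar.

By (b), $M_n/\iota\to X_n$ is finite and birational onto its image. Both sides have the same dimension and $X_n$ is normal. So the map is an isomorphism onto a connected component. Since $H^0(X_n,\O(1))=S^+$ restricts injectively to this component, there is no other component.
\end{proof}

From now on $n=2$ or $4$, and we regard the $\Theta_a$ as a constant basis of $S^+$. The linear form $w_0:\Theta_a\mapsto\Theta_a(0)$ is a pure spinor of $W_0$. Let $\pi:S^{\otimes k}\to H_k$ be the projection to $(S^+)^{\otimes k}$ followed by multiplication. Then $\pi(f)(0)=w_0^{\otimes k}(f)$.

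\subsection{Characteristics and weights}
For $\eta=[b/2,b'/2]$, put
$$
Q_\eta=\sum_a(-1)^{a\cdot b'}\Theta_a\otimes\Theta_{a+b}.
$$
These tensors form an eigenbasis of $S^+\otimes S^+$ for $J[2]$, with distinct characters. By Riemann's addition formula, $\pi(Q_\eta)$ restricts on $J$ to $\pm\vartheta(\tau)[\eta]\cdot\vartheta(\tau)[\eta](2z)$.

\begin{lemma}\label{weights}
If $s$ is not balanced, then $\pi(x_s)=0$. If $s$ is balanced, the component of $x_s$ in $S^+\otimes S^+$ is a non-zero multiple of $Q_{\eta(s)}$, and $\pi(x_s)(0)$ is a non-zero constant times $D\Delta_s$.
\end{lemma}
\begin{proof}
The first statement follows from the invariance of $w\otimes w$. The operators $\gamma^1\pm\sqrt{-1}\gamma^2$ identify $S\otimes S$ with $\bigwedge\C^m$, and $w\otimes w$ with the Pl\"ucker vector of $W$. For $W_0$, Vandermonde's formula gives $\pi(x_s)(0)=c_s\,\phi(\lambda)\Delta_s$ for balanced $s$. Here $c_s\neq0$ is a constant and $\phi\ne0$ does not depend on $s$.

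By (\ref{omega}), $(\gamma_i\gamma_j)^{\otimes2}$ acts on $x_s$ by $s_is_j$. So the component of $x_s$ is a multiple of one $Q_\eta$, and $\eta$ determines $\pm s$. By Theorem \ref{thomae}, we have $\eta=\eta(s')$ with $s'$ balanced, and $\Delta_{s'}/\Delta_s$ is a constant multiple of $\phi/D$. The map $\pm s\mapsto\pm s'$ is a permutation. Taking the product over $s$, we see that $\phi/D$ is constant. Hence $s'=\pm s$.
\end{proof}

\section{Heat equations and the KZ equation}

\begin{lemma}\label{leibniz}
\begin{enumerate}
\item For horizontal sections $\varphi_1,\dots,\varphi_k$ of $H_1$, we have
$$
\kappa\,\nabla(\varphi_1\cdots\varphi_k)=n\sum_{r<r'}\nabla(\varphi_r\varphi_{r'})\prod_{j\ne r,r'}\varphi_j .
$$
\item For balanced $s$, we have $n\nabla\pi(x_s)=d\log(D\Delta_s)\,\pi(x_s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=2$. Then (1) is the Leibniz rule for a second order operator. Statement (2) follows from Lemma \ref{weights} and Theorem \ref{thomae}, because $\vartheta(\tau)[\eta](2z)$ is horizontal.

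Let $n=4$. The operator $(k+2)T_k$ is a quadratic expression in the currents, independent of $k$, plus the scalar $3k\varpi$. Hence on $\mathcal V_1^{\otimes k}$ we have
$$
(k+2)T_k=4\sum_{r<r'}T_2^{(r,r')}-3(k-2)\sum_rT_1^{(r)}.
$$
Since $k+2=4(k-1)-3(k-2)$, the same relation holds for $\nabla$. This gives (1).

Next, $4T_2-3T_1^{(1)}-3T_1^{(2)}$ is a sum of products of a current on the first factor and a current on the second. An $\sl_2$-invariant form vanishes on $Xv_0$ for every current $X$, since the adjoint module has no invariant linear form. So for horizontal $\varphi,\varphi'$ of level one,
$$
(\nabla(\varphi\varphi'))(0)=\big(1-\tfrac34\big)\,d\big(\varphi(0)\varphi'(0)\big).
$$
By (c), $\nabla\pi(x_s)$ is a multiple of $\pi(x_s)$. Evaluation at the origin gives (2).
\end{proof}

\begin{theorem}\label{kz}
For every function $f$ with values in $S^{\otimes k}$, we have
\begin{equation}\label{conn}
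\nabla\pi(f)=\pi\Big(df+\frac1\kappa\Big(\Omega+\binom k2\,d\log D\Big)f\Big).
\end{equation}
In particular, $D^{-k(k-1)/2\kappa}\pi(f)$ is horizontal if $f$ satisfies the KZ equation (\ref{KZ}). The map $\pi$ is onto for $k\neq2$. For $k\geq4$, it identifies $H_k^*$ with the bundle of conformal blocks of $\so(k)$ of level $n$ supported on $(S^+)^{\otimes k}$.
\end{theorem}
\begin{proof}
For $k=2$ we have $\Omega x_s=d\log\Delta_s\cdot x_s$, so (\ref{conn}) follows from Lemmas \ref{weights} and \ref{leibniz}(2). By (\ref{omega}), the operator $\Omega$ for general $k$ is the sum of the operators for $k=2$ over all pairs of factors. So Lemma \ref{leibniz}(1) gives (\ref{conn}). The rest follows from Theorem \ref{duality} and Proposition \ref{model}.
\end{proof}

\section{Selberg type integrals and their degenerations}
In this section $k=2l$ and $h=1/\kappa$.

\subsection{The integrand}
We call $\sigma\in\{\pm1\}^m$ \emph{admissible} if $\sum\mu_{\sigma_i}$ lies in the root lattice of $\so(2l)$. This dominant weight is then a sum of simple roots. Let $\Phi_\sigma$ and $\omega_\sigma$ be the functions (\ref{master}) for $V_\sigma$. For $l=1$, admissible means balanced, and $\Phi_\sigma=\Delta_\sigma$, $\omega_\sigma=x_\sigma$.

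\begin{lemma}\label{levelone}
We have $w_0^{\otimes2l}(\omega_\sigma)=C_\sigma D^l\,\Phi_\sigma$ with a constant $C_\sigma\ne0$.
\end{lemma}
\begin{proof}
For $l=1$ this is Lemma \ref{weights}. Let $l\geq2$. Since $W_0\in X_1$, the form $w_0^{\otimes2l}$ is a conformal block of level one. The square of the current $f_p(t)$ is zero on integrable modules of level one. So the left side vanishes when two variables of the same color coincide, and it does so to order two by symmetry. It has at most simple poles, only along poles of $\Phi_\sigma$, and it is $O(t_p^{-2})$ at infinity by invariance. The degree of $\Phi_\sigma$ in $t_p$ is $-2$. Hence the quotient of the left side by $\Phi_\sigma$ does not depend on $t$.

As $\sigma$ is admissible, there are weights $\nu_i=\frac12(s_i^1,\dots,s_i^l)$ of $V(\mu_{\sigma_i})$ with $\sum\nu_i=0$. We reach $\nu_i$ from $\mu_{\sigma_i}$ by a chain of lowering operators, and take the residues at $t_p=\lambda_i$ successively along these chains. Then $\omega_\sigma$ gives a non-zero constant times $x_{s^1}\otimes\dots\otimes x_{s^l}$, and $\Phi_\sigma$ gives
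$$
\pm\prod_{i<j}(\lambda_j-\lambda_i)^{(\nu_i,\nu_j)}=\pm\Delta_{s^1}\cdots\Delta_{s^l}.
$$
Each $s^r$ is balanced, so Lemma \ref{weights} finishes the proof.
\end{proof}

\subsection{The domain of integration}\label{domain}
Let $\lambda_1<\dots<\lambda_m$ be real. For $\beta\in\{0,1\}^g$, put $\beta_{g+1}=0$ and define $\sigma=\sigma(\beta)$ by
$$
\sigma_{2j-1}=(-1)^{\beta_j},\qquad\sigma_{2j}=(-1)^{\beta_j+l}\qquad(1\le j\le g+1).
$$
In each interval $(\lambda_{2j-1},\lambda_{2j})$ we place a triangle of variables $t_{r,b}$, $1\le b\le r\le l-1$, subject to
\begin{equation}\label{interlace}
t_{r+1,b}<t_{r,b}<t_{r+1,b+1}.
\end{equation}
For $r\le l-2$, the $r$-th row has color $\alpha_r$. The colors in the last row alternate between $\alpha_l$ and $\alpha_{l-1}$, starting with $\alpha_l$ if $\beta_j=0$ and with $\alpha_{l-1}$ if $\beta_j=1$. Let $Z_\beta$ be the product of these $g+1$ polytopes.

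Put $\mu=\mu_{\sigma_{2j-1}}$. For each variable $t_p$ of the $j$-th triangle, we have
\begin{equation}\label{heap}
\Big(\alpha(p),\ \mu-\sum_{t_q<t_p}\alpha(q)\Big)=1,
\end{equation}
where $t_q$ runs over the same triangle. Indeed, for $t_{r,b}$ with $r\le l-2$ the left side is $b+(b-1)-2(b-1)$. In the last row it is $1+(b-1)-(b-1)$ for odd $b$, and $(b-1)-(b-2)$ for even $b$.

Thus, subtracting the roots in any order compatible with (\ref{interlace}), we pass through weights of $V(\mu)$. After $l(l-1)/2$ steps we arrive at the lowest weight $-\mu_{\sigma_{2j}}$. So $\sigma$ is admissible, and the triangles contain exactly the variables of $\Phi_\sigma$.

We use the degeneration
\begin{equation}\label{deg}
\lambda_{2j}=\lambda_{2j-1}+\varepsilon\quad(1\le j\le g+1),\qquad\varepsilon\to+0,
\end{equation}
with the $\lambda_{2j-1}$ fixed. The $A$-periods are holomorphic at $\varepsilon=0$, where they are residues. By Vandermonde's formula, $\varepsilon^{-(g+1)/4}D$ is holomorphic at $\varepsilon=0$ with value $1$. All eigenvalues of $\operatorname{Im}\tau$ tend to infinity, so $\Theta_0(0)\to1$ and $\Theta_a(0)\to0$ for $a\neq0$.

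\begin{proposition}\label{limit}
The integral $f_\beta=\int_{Z_\beta}|\Phi_\sigma|^{-h}\omega_\sigma\,dt$ converges and satisfies (\ref{KZ}). Under (\ref{deg}), the component of $D^{-hk(k-1)/2}f_\beta$ in $(S^+)^{\otimes k}$ tends to a multiple of
$$
R_\beta=\sum_a(-1)^{a\cdot\beta}\,\Theta_a^{\otimes k}.
$$
\end{proposition}
\begin{proof}
We rescale each interval to $(0,1)$. The factors of $\Phi_\sigma$ which link different intervals are analytic and non-zero on the closure of $Z_\beta$, also at $\varepsilon=0$. So for convergence we may consider one triangle.

Order its variables and the end points $0,1$ by (\ref{interlace}). Join two of them by an edge if their difference has a non-zero exponent in $\Phi_\sigma$. Covering pairs are joined, and joined pairs are comparable. For each connected set $K$ with $\#K\geq2$ and at most one end point, blow up the locus where the elements of $K$ coincide, in increasing order of dimension. We obtain a normal crossing divisor with components $D_K$ \cite{DP}. The order $e_K$ of $\Phi_\sigma$ along $D_K$ is the sum of the exponents of the pairs in $K$.

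Suppose that $D_K$ meets the closure of the polytope. Near $D_K$, the diameter of $K$ is small compared with its distance from any adjacent element. So $K$ is convex in the ordered set: otherwise an element outside $K$ would cover an element of $K$ and lie below another one.

We claim that $e_K<0$. If $0\in K$, then (\ref{heap}) gives $e_K=1-\#K$, and the case $1\in K$ is symmetric. Otherwise, let $\nu$ be the weight obtained from $\mu$ by subtracting the colors of all variables outside $K$ that lie below an element of $K$. By (\ref{heap}),
$$
e_K=\sum_{p\in K}\big((\alpha(p),\nu)-1\big).
$$
The spin weight $\nu$ has product at most $1$ with every root. The set $K$ contains a covering pair, and the sum of its two colors is a root. So no term is positive and at least one is negative.

The form $\tilde\omega$ is logarithmic, and $|\Phi_\sigma|^{-h}$ vanishes to the positive order $-he_K$ on each boundary face. Therefore the integral converges, and Stokes' formula has no boundary term. Theorem \ref{sv}(1) now gives (\ref{KZ}).

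Let $\Phi_j,\omega_j$ be the functions (\ref{master}) for the $j$-th interval alone, with end points $0,1$. In each interval, the two weights and the negatives of the colors have sum zero. Hence the exponents inside it add up to $-\frac12\big(2\cdot\frac l4+l(l-1)\big)=-k(k-1)/8$, and the exponents linking two intervals add up to zero. Thus
\begin{equation}\label{factor}
|\Phi_\sigma|=\varepsilon^{-(g+1)k(k-1)/8}\,(1+O(\varepsilon))\prod_j|\Phi_j| .
\end{equation}
Each term of $\omega_\sigma dt$ which links two intervals has a factor $\varepsilon$. By dominated convergence on the blow-up, $D^{-hk(k-1)/2}f_\beta$ tends to $\bigotimes_jf_j$, where $f_j=\int|\Phi_j|^{-h}\omega_j\,dt$. The integral for two variable end points satisfies (\ref{KZ}) and is homogeneous of degree $hk(k-1)/8$. Hence $\Omega_{2j-1,2j}f_j=-\frac{k(k-1)}8f_j$.

Put $U_j=\sqrt{-1}\gamma_{2j-1}\gamma_{2j}$. Then
\begin{equation}\label{U}
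\Omega_{2j-1,2j}+\frac{k(k-1)}8=\frac14\sum_{r<r'}\big(1-U_j^{(r)}U_j^{(r')}\big).
\end{equation}
For $j\le g$, Proposition \ref{model} shows that $U_j$ acts as $\Theta_a\mapsto(-1)^{a_j}\Theta_a$, up to a common sign. So the component of the limit in $(S^+)^{\otimes k}$ has the form $\sum c_a\Theta_a^{\otimes k}$.

On the other hand, the limit is a combination of vectors $x_{s^1}\otimes\dots\otimes x_{s^l}$ with balanced $s^r$ and $s^1\cdots s^l=\sigma$. For these, $\sum_r\eta(s^r)=[0,\beta/2]$. By Lemma \ref{weights}, the shift $\Theta_a\mapsto\Theta_{a+b}$ multiplies their components by $(-1)^{b\cdot\beta}$. Hence $c_a=(-1)^{a\cdot\beta}c_0$.
\end{proof}

\subsection{The integral over one triangle}

\begin{proposition}\label{gamma}
The integral of $|\Phi_j|^{1-h}$ over a triangle in $(0,1)$ is
$$
b_l(h)=\Gamma(h)^{l(l-1)/2}\prod_{i=1}^{l-1}\frac{\Gamma(ih)}{\Gamma(2ih)} .
$$
\end{proposition}
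\begin{proof}
Write $\Delta$ for the Vandermonde product. We use the Dixon--Anderson and Selberg formulae \cite{A}:
\begin{gather*}
\int_{x_0<t_1<x_1<\dots<t_p<x_p}\Delta(t)\prod_{i,j}|t_i-x_j|^{s_j-1}dt=\frac{\prod\Gamma(s_j)}{\Gamma(\sum s_j)}\prod_{i<j}(x_j-x_i)^{s_i+s_j-1},\\
\int_{0<x_1<\dots<x_p<1}\Delta(x)^{2w}\prod x_i^{u-1}(1-x_i)^{v-1}dx
=\prod_{i=0}^{p-1}\frac{\Gamma(u+iw)\Gamma(v+iw)\Gamma((i+1)w)}{\Gamma(u+v+(p+i-1)w)\Gamma(w)}.
\end{gather*}
Denote the last product by $S_p(u,v,w)$. Let $x_1<\dots<x_{l-1}$ be the last row, and let $x'$ and $x''$ be its entries of odd and even index. Integrating the rows $1,\dots,l-2$ in turn, we obtain $\Delta(x)^{2h-1}\prod_{i=1}^{l-1}\Gamma(h)^i/\Gamma(ih)$. The remaining integral is
$$
I=\int\Delta(x')\Delta(x'')\prod_{i,j}|x'_i-x''_j|^{2h-1}\prod_{b\text{ odd}}x_b^{h-1}\prod_{l-b\text{ odd}}(1-x_b)^{h-1}\,dx .
$$
If $l=2p$, we integrate $x''$ with the nodes $x'$. If $l=2p+1$, we integrate $x'$ with the nodes $0,x''$. The results are
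$$
I=\frac{\Gamma(2h)^p}{\Gamma(2ph)}S_p(h,h,2h),\qquad
I=\frac{\Gamma(h)\Gamma(2h)^p}{\Gamma((2p+1)h)}S_p(3h,h,2h),
$$
respectively. Both equal $\prod_{i=1}^{l-1}\Gamma(ih)^2/\Gamma(2ih)$.
\end{proof}

\subsection{Limits of theta functions}
We say that a horizontal section $\varphi$ of $H_k$ \emph{has limit} $R\in(S^+)^{\otimes k}$ if, along (\ref{deg}), we have $\varphi=\pi(f(\varepsilon))$ with $f(\varepsilon)\in(S^+)^{\otimes k}$ and $f(\varepsilon)\to R$.

\begin{lemma}\label{unique}
\begin{enumerate}
\item At most one horizontal section has a given limit.
\item If $n=2$ and $\varphi$ has limit $R_\beta$, then $\varphi=\vartheta(l\tau)[0,\beta/2](kz)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $v$ be the pull-back by $\pi$ of a section of $H_k^*$ horizontal along (\ref{deg}). By (\ref{conn}), $dv/d\varepsilon=v\circ(P/\varepsilon+O(1))$, where $\kappa P$ is the sum of the operators (\ref{U}). The matrix $P$ is diagonal with non-negative entries. By Gronwall's inequality, $v$ is bounded as $\varepsilon\to0$. If $\varphi$ has limit $0$, the constant $v(f(\varepsilon))$ is therefore zero for all such $v$, and $\varphi=0$.

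(2) Write $\varphi$ as in (\ref{series}), and let $f_{a_1\dots a_k}$ be the coefficients of $f(\varepsilon)$, with indices modulo $2$. Comparing the coefficients of $\e(r\,{}^tz)$, we get
$$
c_r=\sum_{r_1+\dots+r_k=r}f_{r_1\dots r_k}\ \e\Big(\frac14\sum_i(r_i-r/k)\,\tau\,{}^t(r_i-r/k)\Big).
$$
As $\varepsilon\to0$, only a term with all $r_i=r/k$ survives. So $c_r=0$ unless $r=ka$ with $a\in\mathbb Z^g$, and then $c_r=(-1)^{a\cdot\beta}$.
\end{proof}

\section{Thomae's formula and its constant for arbitrary level}
Recall that $(\kappa,c)=(k,1)$ for Riemann's theta functions, and $(\kappa,c)=(k+2,\frac{3k}{k+2})$ for theta functions of rank two.

For odd level $k=2l-1$ we need two more symbols. Let $\overline\Phi_\sigma$ be defined like $\Phi_\sigma$, but with inner products taken in the first $l-1$ coordinates only. Let $\operatorname{Sym}\Phi_\sigma$ be the sum of $\Phi_\sigma$ over all permutations of the set of variables of color $\alpha_{l-1}$ or $\alpha_l$.

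\begin{theorem}\label{main}
Let $g\geq2$ and $k\ge2$. The following statements hold both for Riemann's theta functions and for theta functions of rank two. In (1) and (2), $\sigma$ runs over the admissible sign vectors, and $Z$ over the horizontal families of twisted cycles.
\begin{enumerate}
\item If $k=2l$, the theta constants of level $k$ are exactly the linear combinations of the functions
$$
D^{c/2}\int_Z\Phi_\sigma^{\,1-1/\kappa}\,dt .
$$
\item If $k=2l-1$, the products of the theta constants of level $k$ with the $\Theta_a(0)$ span the same space as the functions
$$
D^{(c+1)/2}\int_Z\overline\Phi_\sigma^{\,-1/\kappa}\operatorname{Sym}\Phi_\sigma\,dt .
$$
\item If $k=2l$ and $\beta\in\{0,1\}^g$, there is a unique horizontal section $\varphi_\beta$ of $H_k$ with limit $\sum_a(-1)^{a\cdot\beta}\Theta_a^{\otimes k}$. For real $\lambda_1<\dots<\lambda_m$, we have
$$
\varphi_\beta(0)=\Big(\Gamma(\tfrac1\kappa)^{\frac{l(l-1)}2}\prod_{j=1}^{l-1}\frac{\Gamma(j/\kappa)}{\Gamma(2j/\kappa)}\Big)^{-g-1}
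D^{c/2}\int_{Z_\beta}|\Phi_{\sigma(\beta)}|^{1-1/\kappa}\,dt .
$$
For Riemann's theta functions, the left side is $\vartheta(l\tau)[0,\beta/2]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorems \ref{sv}(1) and \ref{kz}, the sections
$$
\varphi_Z=D^{-k(k-1)/2\kappa}\,\pi\Big(\int_Z\Phi_\sigma^{-1/\kappa}\omega_\sigma\,dt\Big)
$$
are horizontal. Since $k-k(k-1)/\kappa=c$, Lemma \ref{levelone} gives
\begin{equation}\label{value}
\varphi_Z(0)=C_\sigma D^{c/2}\int_Z\Phi_\sigma^{1-1/\kappa}dt .
\end{equation}

Let $k\ge4$. We show that the $\varphi_Z$ span a fibre of $H_k$. A non-zero linear form on this fibre pulls back by the surjection $\pi$ to a non-zero combination of forms $w^{\otimes k}$ with $W\in X_n$. By Lemma \ref{block}, this is a conformal block of level $n$. It is non-zero on some $V_\sigma$, and $\sigma$ is admissible by invariance. By Theorem \ref{sv}(2), the linear form is non-zero on some $\varphi_Z$.

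For $k=2$, the $\varphi_Z$ span the eigenlines of the $\pi(x_s)$ with $s$ balanced. The connection preserves each eigenline of $H_2$. Any other eigenvector restricts on $J$ to a multiple of some $\vartheta(\tau)[\eta](2z)$ with $\vartheta(\tau)[\eta]=0$, so it vanishes at the origin. This proves (1).

(2) Let $\so(k)$ act through the first $k$ factors of $S^{\otimes2l}$. Both $V(\mu_\pm)$ restrict to its spin module. Its simple lowering operators are those of $\alpha_1,\dots,\alpha_{l-2}$ and the sum of those of $\alpha_{l-1},\alpha_l$, suitably scaled. Let $\overline\omega_\sigma$ be the function $\omega$ for the $\so(k)$-module $V_\sigma$.

We repeat the proof of (1) for the surjection $S^{\otimes k}\otimes S\to H_k\otimes S^+$. It shows that the integral solutions for $\so(k)$, multiplied by $D^{-k(k-1)/2\kappa}$, span the space of sections $\sum_a\varphi_a\otimes\Theta_a$ with all $\varphi_a$ horizontal. The value $\sum_a\varphi_a(0)\Theta_a(0)$ is obtained by applying $w_0^{\otimes2l}$. This form is $\so(2l)$-invariant, so only admissible $\sigma$ contribute. For these, the function (\ref{master}) for $\so(k)$ is $\overline\Phi_\sigma$.

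Expanding the last lowering operator, we write $\overline\omega_\sigma$ as a sum over all ways of giving its variables the colors $\alpha_{l-1}$ and $\alpha_l$. The terms of weight zero for $\so(2l)$ are the permutations of $\omega_\sigma$, and $w_0^{\otimes2l}$ kills the others. By Lemma \ref{levelone}, $w_0^{\otimes2l}(\overline\omega_\sigma)$ is a non-zero constant times $D^l\operatorname{Sym}\Phi_\sigma$. Since $l-k(k-1)/2\kappa=(c+1)/2$, we obtain (2).

(3) Put $h=1/\kappa$ and $\sigma=\sigma(\beta)$. By Proposition \ref{limit} and Theorem \ref{kz}, the section $\varphi=D^{-hk(k-1)/2}\pi(f_\beta)$ is horizontal and has limit $c_0R_\beta$ for some constant $c_0$. In particular $\varphi(0)\to c_0$. On the other hand, $\Phi_\sigma$ has constant sign on $Z_\beta$, so as in (\ref{value}) we have
$$
\varphi(0)=C\,D^{c/2}\int_{Z_\beta}|\Phi_\sigma|^{1-h}dt,\qquad C=\pm C_\sigma\neq0 .
$$
By (\ref{factor}), the exponent of $\varepsilon$ on the right is $g+1$ times
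$$
\frac c8+\frac{l(l-1)}2-(1-h)\frac{k(k-1)}8=0 .
$$
By Proposition \ref{gamma}, the right side tends to $C\,b_l(h)^{g+1}$. Hence $c_0=C\,b_l(h)^{g+1}\ne0$, and $\varphi_\beta=\varphi/c_0$ has the required limit and value. The uniqueness and the last assertion are Lemma \ref{unique}.
\end{proof}

\section{An example}
Take $k=4$ and $\beta=0$. There is one variable $t_j$ in each interval $(\lambda_{2j-1},\lambda_{2j})$. Put
$$
I(h)=\Big(\frac{\Gamma(2h)}{\Gamma(h)^2}\Big)^{g+1}\prod_{i<j}(\lambda_j-\lambda_i)^{\frac{1-h}2}
\int_{\lambda_1}^{\lambda_2}\!\!\cdots\!\int_{\lambda_{2g+1}}^{\lambda_{2g+2}}
\frac{\prod_{p<q}(t_q-t_p)^{2-2h}}{\prod_p|F(t_p)|^{1-h}}\,dt .
$$
Theorem \ref{main} gives
$$
\vartheta(2\tau)[0,0]=D^{1/2}\,I(1/4),\qquad\varphi_0(0)=D\cdot I(1/6),
$$
where $\varphi_0$ is the theta function of rank two and level $4$ with limit $\sum_a\Theta_a^{\otimes4}$.

The duplication formula says that $\vartheta(2\tau)[0,0]^2=2^{-g}\sum_\beta\vartheta(\tau)[0,\beta/2]^2$. Together with the case $k=2$, it evaluates the first integral:
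$$
I(1/4)^2=2^{-g-1}\sum_s\prod_{i<j}(\lambda_j-\lambda_i)^{s_is_j/4},
$$
where $s$ runs over the sign vectors with $s_{2j}=-s_{2j-1}$ for all $j$.

\end{document}
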